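\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\CA}{\mathcal A}
\newcommand{\CP}{\mathcal P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent\textbf{#1: }}{\hfill$\square$\par\medskip}
\numberwithin{equation}{section}

\title{Weyl law without randomness for non-selfadjoint anharmonic oscillators\\
Loi de Weyl sans aléa pour les oscillateurs anharmoniques non-autoadjoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
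On sait qu'une petite perturbation aléatoire rétablit la loi de Weyl pour de nombreux opérateurs non-autoadjoints. Nous obtenons cette loi pour des perturbations déterministes et explicites. Ainsi, pour tout réel $g\neq0$, les valeurs propres de $-\Delta+e^{i\theta}|x|^m+g\cos|x|$ remplissent un secteur selon le volume dans l'espace des phases, alors qu'elles sont alignées pour $g=0$.\\

A small random perturbation is known to restore the Weyl law for many non-selfadjoint operators. We obtain this law for explicit deterministic perturbations. For all $d\geq1$, $m>0$, $0<\theta<\pi$ and every real $g\neq0$, the eigenvalues of
\[
-\Delta+e^{i\theta}|x|^m+g\cos|x|\qquad\text{on }L^2(\R^d)
\]
fill a sector according to phase space volume, although they lie on a half-line for $g=0$. We find the exact rate of decay of the perturbation at which this effect disappears. We also give a single potential of size $\mathcal O(h^N)$ which produces the Weyl law for every smooth confining semiclassical Schrödinger operator in dimension one.
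\end{abstract}

\section{Spectral instability and Weyl laws}

The spectrum of a selfadjoint Schrödinger operator with a confining potential has two familiar properties. A bounded perturbation moves it by a bounded amount, and the large eigenvalues are counted by a volume in phase space. Complex potentials behave differently. The standard examples are the \emph{anharmonic oscillators}
\begin{equation}
\CA(m,\theta)=-\Delta+e^{i\theta}|x|^m,\qquad m>0,\quad 0<\theta<\pi,
\end{equation}
defined on $L^2(\R^d)$ by their quadratic form on $H^1\cap L^2(|x|^mdx)$. The values of the symbol $p(x,\xi)=|\xi|^2+e^{i\theta}|x|^m$ fill the sector $0\leq\arg z\leq\theta$, but a complex dilation shows that the spectrum lies on the half-line $\arg z=2\theta/(m+2)$.

This spectrum is very unstable. For $d=1$, Davies \cite{Dav} proved that the instability indices $\kappa_n$, that is, the norms of the spectral projections, have no polynomial bound. They grow exponentially for $m=2$ by Davies and Kuijlaars \cite{DavKui}, and Henry \cite{Hen} gave their complete expansion, $\kappa_n\sim Kn^{-1/2}e^{cn}$, for $m=1$ and for even $m$. Aslanyan and Davies \cite{AslDav} studied numerically the effect of a potential $ge^{i\omega x}$ on individual eigenvalues when $m=2$. The indices only govern infinitesimal perturbations, however, and do not tell where the large eigenvalues go under a fixed one.

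For \emph{random} perturbations the answer is known in wide generality: the eigenvalues spread over the range of the symbol and obey the Weyl law. This was discovered by Hager \cite{Hag} for semiclassical operators in dimension one. It was extended to all dimensions in \cite{HagSjo,SjoMult}, to large eigenvalues in \cite{BM,BMSjo} and to quantized tori in \cite{ChrZwo,Ber}; see the book \cite{SjoBook}. These works use randomness to bound a determinant from below, and they do not apply to any given potential. For analytic coefficients one expects the Weyl law to fail. In dimension one the eigenvalues typically lie on curves, and for a class of operators in dimension two their density is generically not the Weyl density \cite{Sjo2D}. The deterministic law of \cite{HitSjo} concerns a different regime, near integrable selfadjoint operators. We know of no explicit operator $-\Delta+V$, with $V$ smooth, whose eigenvalues have been shown to fill an open region according to the Weyl law.

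Set $\rho=\frac12+\frac1m$ and count eigenvalues with algebraic multiplicity. For a bounded potential $W$, we say that $\CA=\CA(m,\theta)+W$ \emph{obeys the Weyl law} if
\begin{equation}\label{weyl}
R^{-d\rho}\,\#\big(\sigma(\CA)\cap R\Gamma\big)\longrightarrow(2\pi)^{-d}\operatorname{vol}p^{-1}(\Gamma),\qquad R\to+\infty,
\end{equation}
for every bounded Borel set $\Gamma\subset\C$ whose boundary has zero area.

We show here that (\ref{weyl}) requires neither randomness nor a loss of analyticity: an arbitrarily small multiple of a cosine is enough. Unlike the probabilistic theorems, ours give no remainder estimate, and for $d\geq2$ they are limited to radial potentials.

\section{Perturbed anharmonic oscillators}

By a trigonometric polynomial we mean a finite sum $\sum c_je^{i\omega_js}$ with arbitrary real frequencies.

\begin{theorem}\label{main}
Let $d\geq1$, $m>0$, $0<\theta<\pi$, and let $T$ be a nonconstant real trigonometric polynomial. Let
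\[
W(x)=e^{-|x|^a}\,T(|x|^b),\qquad a\geq0,\quad 0<b<1+\frac m2 .
\]
Then $\CA(m,\theta)+W$ obeys the Weyl law if and only if $a<b$. In particular the law holds for $W(x)=T(|x|)$. If $d=1$, it also holds for $W(x)=T(x)$.
\end{theorem}

For instance, if $g\neq0$ is real and $\Gamma$ lies in the first quadrant, the operator $-\frac{d^2}{dx^2}+ix^2+g\cos x$ has
\[
\frac R{2\pi}\int_\Gamma\frac{d\Re z\,d\Im z}{\sqrt{\Re z\,\Im z}}+o(R)
\]
eigenvalues in $R\Gamma$.

Theorem \ref{main} follows from a semiclassical statement. Let $I$ be an open interval, $F\subset I$ a finite set and $V:I\to\C$ a continuous function. We assume that $V$ is \emph{confining}: at each end of $I$, $|V|\to\infty$ and $\Re(e^{-i\gamma}V)\geq c|V|$ for some $c>0$ and $|\gamma|<\pi/2$, which may depend on the end. Let $W_h$ be real on $I$, with $\|W_h\|_\infty\to0$, and let
\[
\CP_h=-h^2\frac{d^2}{dx^2}+V+W_h
\]
with domain $\{u\in H^1_0(I):|V|^{1/2}u\in L^2,\ \CP_hu\in L^2\}$. The parameter $h$ may tend to $0$ through any set of values. We consider two situations.

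\begin{itemize}
\item[\textbf{(S)}] $V$ is $C^\infty$ on $I\setminus F$ and $W_h(x)=h^NQ(x/h)$, where $N\geq1$ is an integer and $Q(s)=\sum c_je^{i\omega_js}$. Here $\sum|c_j|<\infty$, all $c_j\neq0$, and the $\omega_j$ are distinct and dense in $\R$.

\item[\textbf{(A)}] $V$ is analytic on $I\setminus F$, and the following holds at each $x_0\in I\setminus F$. The functions $W_h$ extend holomorphically to a fixed disc centred at $x_0$. There are constants $C,\eta>0$, real points $x_h\to x_0$ and numbers $\eps=\eps_h$, $\tau=\tau_h$ with $h\ll\eps\ll\tau\leq h^{2\eta}$ such that, for $\zeta=x_h-i\tau$,
\begin{gather}
W_h(\zeta+\eps y)\longrightarrow e^{iy}\quad\text{locally uniformly in }y\in\C,\label{A1}\\
|W_h(\zeta+\eps y)|\leq C(1+\Im y)^{-2}\quad\text{if }\ h^\eta|\Re y|\leq\Im y\leq\tau/\eps.\label{A2}
\end{gather}
\end{itemize}
The notation $h\ll\eps$ means $h/\eps\to0$.

\begin{theorem}\label{semi}
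Assume \textup{(S)} or \textup{(A)}. Then the spectrum of $\CP_h$ is discrete for small $h$ and, for all $\varphi\in C_c(\C)$,
\[
2\pi h\sum_{\lambda\in\sigma(\CP_h)}\varphi(\lambda)\longrightarrow\iint_{I\times\R}\varphi\big(\xi^2+V(x)\big)\,dx\,d\xi .
\]
\end{theorem}

Thus the single potential
\[
W_h(x)=h^N\exp\big(\cos(x/h)+\cos(\sqrt2\,x/h)\big)
\]
can replace the random one, for all smooth confining $V$ at once. For analytic $V$ one may also take $W_h=e^{-h^{-a}}\cos(h^{-b}x)$ with $0<a<b<1$, which satisfies (A) with $\eps=h^b$, $\tau=\eps(h^{-a}+\log2)$ and $x_h\in2\pi\eps\mathbb Z$. Theorem \ref{semi} is proved in Section \ref{secrefl}.

\begin{pf}[Proof of Theorem \ref{main}]
The image of $dx\,d\xi$ under $p$ is absolutely continuous, so it suffices to prove (\ref{weyl}) with test functions $\varphi\in C_c(\C)$ in place of sets.

\emph{Verification of} (A) \emph{for $a<b$.} For $L\to\infty$ and $x>0$, put
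\begin{equation}\label{scale}
h=L^{-1-m/2},\qquad W_h(x)=L^{-m}W(Lx),
\end{equation}
where $W$ is viewed as a function of the radius. Let $\omega>0$ be the largest frequency of $T$, let $c_0$ be its coefficient, and let
\[
\Psi(x)=i\omega(Lx)^b-(Lx)^a-m\log L+\log c_0 .
\]
Near $x_0>0$ we have $|W_h|\leq C|e^\Psi|$ if $\Im x\leq0$, and $W_h=e^\Psi(1+o(1))$ if $L^b\Im x\to-\infty$. Let $n$ be an integer nearest to $\omega(Lx_0)^b/2\pi$. The equation $\Psi(\zeta)=2\pi in$ reads
\[
\zeta^b+\frac{i}{\omega L^b}\big(L^a\zeta^a+m\log L\big)=x_0^b+\mathcal O(L^{-b}).
\]
By Rouché's theorem it has a solution $\zeta=x_h-i\tau\to x_0$. The equation then gives $\tau\asymp L^{-b}(L^a+\log L)$ and $\zeta-x_0=\mathcal O(\tau)$.

Take $\eps=(\omega bx_0^{b-1}L^b)^{-1}$. Since $a<b<1+m/2$, we have $h\ll\eps\ll\tau\leq h^{3\eta}$ for some $\eta>0$. Moreover $\eps\Psi'(x)=i+\mathcal O(h^{2\eta})$ when $x-x_0=\mathcal O(h^{2\eta})$. This gives (\ref{A1}). In the region of (\ref{A2}) we have $|y|\leq2h^{-\eta}\Im y$, hence $\Re\Psi(\zeta+\eps y)\leq-\frac12\Im y$, and (\ref{A2}) follows.

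\emph{Dimension one.} Since $W_h$ is real, condition (A) at $x_0$ implies (A) at $-x_0$ for $W_h(-x)$, with $\zeta$ replaced by $-\bar\zeta$. So (A) holds with $F=\{0\}$ for both forms of $W$. With $R=L^m$ we have $h=R^{-\rho}$, and $R^{-1}\CA$ is unitarily equivalent to $\CP_h$ with $V=e^{i\theta}|x|^m$. Theorem \ref{semi} gives (\ref{weyl}).

\emph{Dimension $d\geq2$.} Spherical harmonics split $\CA$ into the operators
\[
\CA_\ell=-\frac{d^2}{dr^2}+\frac{\Lambda_\ell}{r^2}+e^{i\theta}r^m+W(r),\qquad\Lambda_\ell=\Big(\ell+\frac d2-1\Big)^2-\frac14,
\]
with multiplicities equivalent to $2\ell^{d-2}/(d-2)!$. For $\ell\geq1$ take $L^{m+2}=\Lambda_\ell$ in (\ref{scale}). Then $L^{-m}\CA_\ell$ is unitarily equivalent to $\CP_h$ with the fixed potential $V=x^{-2}+e^{i\theta}x^m$ on $(0,\infty)$. Put $\nu=\Lambda_\ell^{1/2}R^{-\rho}$, so that $L^m=R\nu^{1/\rho}$ and $h^{-1}=\nu R^\rho$. Theorem \ref{semi} and a change of variables give
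\[
2\pi R^{-\rho}\sum_{\lambda\in\sigma(\CA_\ell)}\varphi(\lambda/R)=H(\nu)+o(1),\qquad
H(\nu)=\iint\varphi\Big(\xi^2+\frac{\nu^2}{r^2}+e^{i\theta}r^m\Big)dr\,d\xi .
\]
This is uniform for $\nu$ in compact subsets of $(0,\infty)$, because the test functions $\varphi(\nu^{1/\rho}\,\cdot)$ then form a compact family. For large $\nu$, both $H(\nu)$ and the sum vanish, as one sees from the numerical range.

To control small $\nu$, suppose that $\CA_\ell$ has $n\geq1$ eigenvalues of modulus at most $CR$. Compute the trace of $e^{-i\theta/2}\CA_\ell$ on the sum of their root spaces, in an orthonormal basis. The min-max principle gives
\[
\cos(\theta/2)(\mu_1+\dots+\mu_n)\leq n\,(CR+\|W\|_\infty),
\]
where $\mu_j\asymp j^{1/\rho}$ are the eigenvalues of $-\Delta+|x|^m$ on radial functions. Hence $n=\mathcal O(R^\rho)$ uniformly in $\ell$, and the terms with $\ell\leq\nu_0R^\rho$ contribute $\mathcal O(\nu_0^{d-1}R^{d\rho})$. Summing over $\ell$, we get
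\[
R^{-d\rho}\sum_{\lambda\in\sigma(\CA)}\varphi(\lambda/R)\longrightarrow\frac1{\pi(d-2)!}\int_0^\infty\nu^{d-2}H(\nu)\,d\nu=\frac1{(2\pi)^d}\iint\varphi(p)\,dx\,d\xi .
\]
The last equality uses polar coordinates, with $\nu$ as angular momentum, and $|S^{d-1}||S^{d-2}|=2(2\pi)^{d-1}/(d-2)!$.

\emph{The case $a\geq b$.} Now $W(e^s|x|)$ is bounded and holomorphic in a strip $|\Im s|<2\phi$, for small $\phi>0$. The operators $-e^{-2s}\Delta+e^{i\theta+ms}|x|^m+W(e^s|x|)$ form a holomorphic family of type (B) with compact resolvent \cite{Kato}. They are unitarily equivalent under real translations of $s$, so their spectrum does not depend on $s$. For $s=-i\phi$ the numerical range is within bounded distance of the sector $2\phi\leq\arg z\leq\theta-m\phi$. Only finitely many eigenvalues therefore satisfy $0\leq\arg\lambda\leq\phi$, and (\ref{weyl}) fails.
\end{pf}

The same proof applies with $V=ix^3$ on $\R$. The spectrum of $-\frac{d^2}{dx^2}+ix^3$ is real \cite{DDT}. For every real $g\neq0$, the $\mathcal{PT}$-symmetric operator $-\frac{d^2}{dx^2}+ix^3+g\cos x$ obeys instead the Weyl law of the symbol $\xi^2+ix^3$, which fills the right half-plane. In particular the proportion of real eigenvalues tends to zero.

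If some radii are left out, every entire periodic potential has the same effect.

\begin{theorem}\label{entire}
Let $G$ be a nonconstant entire function which is real and periodic on $\R$. Let $W(x)=G(|x|)$ or, if $d=1$, $W(x)=G(x)$. Then (\ref{weyl}) holds as $R\to\infty$ in a set of upper logarithmic density $1$.
\end{theorem}

\begin{pf}
We follow the idea of the Wiman--Valiron method \cite{Hay}. The function $\mu(t)=\log\max_{x\in\R}|G(x-it)|$ is even, convex and unbounded. Fix $t_0>0$ where its right derivative $\mu'$ is positive. For $u\geq u_0=\mu(t_0)$, let $t(u)$ be the inverse function and let $N(u)=\mu'(t(u))$. Then $N$ is nondecreasing and
\[
t(u)=t_0+\int_{u_0}^u\frac{du'}{N(u')}\longrightarrow\infty .
\]
Hence $N(2U_j)\leq U_j^2$ for some sequence $U_j\to\infty$. Let $E_j$ be the set of $u\in[U_j^{1/2},U_j]$ such that
\[
|\log N(u')-\log N(u)|\leq U_j^{-1/2}|u'-u|\quad\text{for all }u'\in[u_0,2U_j].
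\]
The weak maximal inequality for the measure $d\log N$ on $[u_0,2U_j]$ gives $|E_j|=U_j-\mathcal O(U_j^{1/2}\log U_j)$. So $\exp(\bigcup E_j)$ has upper logarithmic density $1$. By the previous proof, it suffices to check (A) for (\ref{scale}) when $u=m\log L\to\infty$ at bounded distance from $\bigcup E_j$.

Write $t=t(u)$ and $N=N(u)$. We have $c\leq N\leq Cu^4$, $t\leq Cu$ and $tN\geq u-u_0$. Also $N(u')/N\to1$ for bounded $u'-u$, and $N/N(u')\leq2e^{(u-u')/2}$ for $u_0\leq u'\leq u$. By periodicity there is a point $x_*$ with $\Im x_*=-t$, $\Re x_*=Lx_0+\mathcal O(1)$ and $|G(x_*)|=L^m$. Then
\[
\left|\frac{G(x_*+y/N)}{G(x_*)}\right|\leq e^{\mu(t-\Im y/N)-\mu(t)}\longrightarrow|e^{iy}|
\]
locally uniformly. By Montel's theorem and the maximum principle, the quotient tends to $e^{iy}$. This is (\ref{A1}), with $\eps=1/(LN)$, $\tau=t/L$ and $\zeta=x_*/L-\eps\arg G(x_*)$. The conditions on $h,\eps,\tau$ follow from the bounds on $t$ and $N$.

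Finally let $0\leq s\leq tN$ and $v=u-\mu(t-s/N)\geq0$, so that $|W_h(\zeta+\eps y)|\leq e^{-v}$ for $\Im y=s$. If $t-s/N\geq t_0$, then $s=\int_{u-v}^uN/N(u')\,du'\leq4e^{v/2}$. Otherwise $v\geq u-u_0$ and $s\leq Cu^5$. In both cases $e^{-v}\leq C(1+s)^{-2}$, which is (\ref{A2}).
\end{pf}

\section{Semiclassical waves and reflection}\label{secrefl}

We now prove Theorem \ref{semi}. For a solution $f$ of
\begin{equation}\label{ode}
h^2f''=(V+W_h-z)f
\end{equation}
we write $U_f=(f,hf')$. For a compact interval $J\subset I$, let $M_J(z)\in SL_2(\C)$ be the matrix which carries $U_f$ from the left end of $J$ to the right end, and let
\[
\Phi_J(z)=\int_J\Re\sqrt{V(x)-z}\,dx,\qquad\Re\sqrt{\ \cdot\ }\geq0 .
\]
The main task is to show that $h\log\|M_J\|\to\Phi_J$. This can fail for $W_h=0$, because a wave may cross a point where $z-V>0$ with almost no reflection, growing on one side and decaying on the other. We prove that, with our $W_h$, this cannot happen for all $z$ in a disc.

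As in \cite{Hag,SjoBook}, eigenvalues are counted through subharmonic functions. We use the following fact \cite[Theorem 4.1.9]{Hor}. Consider a sequence of subharmonic functions $u_h$ on a domain, locally uniformly bounded above. It has a subsequence which either tends to $-\infty$ locally uniformly, or converges in $L^1_{\rm loc}$ to a subharmonic function $u$. In the second case $\limsup\sup_K(u_h-\Phi)\leq\sup_K(u-\Phi)$ for all compact $K$ and continuous $\Phi$ (Hartogs' lemma).

We begin with an elementary form of the WKB estimates \cite{Olv}.

\begin{lemma}\label{wkb}
Let $f\not\equiv0$ solve $h^2f''=(q^2+E)f$ along a piecewise $C^1$ path $x(s)$, $s\geq0$, parametrized by arc length, with $q\neq0$ of class $C^1$. Put
\[
u_\pm=f\pm\frac{hf'}q,\qquad w=\frac{u_-}{u_+},\qquad r=\Re(q\dot x),\qquad\delta=\frac{|E|+h|q'|}{|q|}.
\]
\begin{itemize}
\item[(i)] Almost everywhere, $\big|h\frac d{ds}\log\max|u_\pm|\big|\leq|r|+\delta$.
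\item[(ii)] Where $|w|\leq2$, we have $\big|h\frac d{ds}\log|u_+|-r\big|\leq2\delta$.
\item[(iii)] If $|w(0)|\leq2$, $r\geq r_0>0$ and $\delta\leq\delta_0\leq r_0/2$, then $|w|\leq2$ on the whole path and $|w(s)|\leq2e^{-2r_0s/h}+3\delta_0/r_0$.
\end{itemize}
\end{lemma}

\begin{pf}
Differentiation gives $|hu_\pm'\mp qu_\pm|\leq\delta\max|u_\pm|$. This implies (i) and (ii). It also implies $h\frac d{ds}|w|\leq-2r|w|+6\delta$ as long as $|w|\leq2$, whence (iii).
\end{pf}

There are two consequences on the real axis. First,
\begin{equation}\label{upper}
h\log\|M_J(z)^{\pm1}\|\leq\Phi_J(z)+o(1),
\end{equation}
uniformly for bounded $z$ and for $J$ inside a fixed compact interval. Indeed, given $\sigma>0$, cut $J$ into a bounded number of pieces, each with a constant $q$ such that $|q|^2\geq\sigma$ and $|V-z-q^2|\leq3\sigma$. Apply (i), with $\delta\leq3\sqrt\sigma+o(1)$, and let $\sigma\to0$.

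Secondly, suppose that $V-z$ avoids $(-\infty,0]$ on $[x',x'']$, and let $w_f$ be the function $w$ for $q=\sqrt{V-z}$. Then, for $x$ in $(x',x'']$ and $[x',x'')$ respectively,
\begin{equation}\label{dich}
\begin{aligned}
|w_f(x')|\leq1&\ \Longrightarrow\ w_f(x)\to0,&h\log\frac{\|U_f(x)\|}{\|U_f(x')\|}&\to\Phi_{[x',x]}(z),\\
|w_f(x'')|\geq1&\ \Longrightarrow\ w_f(x)\to\infty,&h\log\frac{\|U_f(x)\|}{\|U_f(x'')\|}&\to\Phi_{[x,x'']}(z).
\end{aligned}
\end{equation}
The limits are uniform in $f$ and locally uniform in $x$ and $z$. The first line follows from (ii) and (iii), after approximating $q$ uniformly by $C^1$ functions. The second follows by reversing the path and the sign of $q$.

In case (A) we shall need a path in the complex domain. It is built from the function
\[
S(t)=\log\frac{1+t}{1-t}-2t,\qquad S'(t)=\frac{2t^2}{1-t^2},
\]
which is the Debye phase of Bessel functions of large order \cite{Olv}.

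\begin{lemma}\label{path}
Let $k\neq0$ and $0<\pm\arg k<1/2$. There is a piecewise $C^1$ path $t(s)$, $-\infty<s\leq0$, in $\C\setminus\{0,1,-1\}$, with $t(-\infty)=1$ and $t(0)=-3$, on which $\Re(kS'(t)\dot t)>0$ and along which $\log(1+t)$ varies by $\pm i\pi$.
\end{lemma}

\begin{pf}
By conjugation we may assume $\arg k>0$. Fix $0<c<\tan\arg k$, so that $\Re(kS)$ increases when $S$ moves in one of the directions $-c-i$, $c-i$, $-i$. Near $0$ we have $S\sim\frac23t^3$, and $S$ maps the first quadrant conformally onto the sector $0<\arg S<3\pi/2$. For small $\sigma>0$, lift the polygonal line
\[
\sigma(c+2i)\ \longrightarrow\ -\sigma c\ \longrightarrow\ -i\sigma .
\]
We get an admissible arc from a point $t_1$ of the first quadrant to a point of $i\R_+$.

Continue this arc backwards from $t_1$ by lifting the half-line $S(t_1)+(c+i)\R_+$. The single-valued function $\Re S$ vanishes on $i\R$ and satisfies $\Re S\leq2\Re t\,(|1-t|^{-2}-1)$ for $\Re t>0$. Hence, for $c'>0$, the set $\{\Re t>0,\ \Re S\geq c'\}\cup\{1\}$ is a compact subset of the open right half-plane, and it shrinks to $\{1\}$ as $c'\to\infty$. Since $S'\neq0$ there, the whole half-line lifts, and the lift tends to $1$.

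Continue the arc forwards along $i\R_+$ up to $3i$; there $S$ moves in the direction $-i$. End with the segment from $3i$ to $-3$. On it $|t|^2\geq9/2$, and $S'(t)\dot t$ is a positive multiple of $(1+i)/(1-t^{-2})$. So
\[
|\arg(kS'(t)\dot t)|\leq\tfrac12+\tfrac\pi4+\arcsin\tfrac29<\tfrac\pi2 .
\]
The path stays first in the right half-plane and then in the upper one, so $\log(1+t)$ goes from $\log2$ to $\log2+i\pi$.
\end{pf}

The next proposition is the main step. It says that there is no holomorphic family of waves travelling in one direction only. The model for case (A) is the equation $\hbar^2f''=(e^{iy}-k^2)f$. Its solution equivalent to $e^{-iky/\hbar}$ as $\Im y\to+\infty$ is $\Gamma(1-\nu)\hbar^{-\nu}J_{-\nu}(2e^{iy/2}/\hbar)$, with $\nu=2k/\hbar$, and it has poles for real $k$. The proof detects these poles from exponential growth rates alone, which makes it insensitive to the errors in (\ref{A1}).

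\begin{proposition}\label{oneway}
Assume \textup{(S)} or \textup{(A)}. Let $x_0\in I\setminus F$ and $z_0-V(x_0)>0$, let $D$ be a small disc centred at $z_0$, and put $k(x,z)=\sqrt{z-V(x)}$. There is no sequence $h\to0$ with nonzero solutions $f(x,z)$ of (\ref{ode}), holomorphic in $z\in D$, such that
\begin{equation}\label{NR}
\psi(x,z):=\frac{hf'(x,z)}{f(x,z)}\longrightarrow-ik(x_0,z)\qquad\text{as }h\to0\text{ and }\R\ni x\to x_0,
\end{equation}
uniformly in $z\in D$.
\end{proposition}

\begin{pf}
Suppose that such solutions exist. We shrink $D$ when needed and write $k=k(x_0,z)$. Note that $\Im k$ has the sign of $\Im(z-z_0)$ and a comparable size.

\emph{Case} (S). The function $\psi$ solves $h\psi'+\psi^2=V+W_h-z$. The formal WKB series, truncated at order $N$, gives a function $\psi_0=-ik(x,z)+\mathcal O(h)$, holomorphic in $z$, with $h\psi_0'+\psi_0^2=V-z+\mathcal O(h^{N+1})$. Then $\chi=h^{-N}(\psi-\psi_0)$ is $\mathcal O(h^{-N})$ and satisfies
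\[
h\chi'+(\psi+\psi_0)\chi=Q(x/h)+\mathcal O(h).
\]
Let $\pm\Im k\geq h^{1/4}$. Lemma \ref{wkb}(iii), with $q=-ik(x,z)$ and starting from $x_0\mp2h^{1/2}$, gives $\psi=-ik+\mathcal O(h^{1/2})$ for $|x-x_0|\leq h^{1/2}$. Integrating the equation for $\chi$ from $x_0\mp h^{1/2}$, we obtain
\[
\chi(x_0,z)=\int_0^{\pm h^{-1/2}}e^{(2ik+\mathcal O(h^{1/2}))s}\big(Q(x_0/h-s)+\mathcal O(h)\big)\,ds+\mathcal O(h^\infty).
\]
In particular $|\chi(x_0,z)|\leq C/|\Im k|$ for these $z$. For the others we use $\chi=\mathcal O(h^{-N})$, and we get $|\chi(x_0,z)|\leq C|\Im k|^{-4N}$ on all of $D$.

The subharmonic functions $\log^+|\chi(x_0,\cdot)|$ thus have bounded integrals, so the functions $\chi(x_0,\cdot)$ form a normal family. Along a subsequence they converge to a holomorphic function, and each $e^{i\omega_jx_0/h}$ converges to a number $\phi_j$ of modulus $1$. For $\Im k\neq0$ the limit equals
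\[
\sum_j\frac{c_j\phi_j}{i(\omega_j-2k)} .
\]
By density, $2k=\omega_j$ at some point of $D$, for some $j$. When $2k$ tends to $\omega_j$ vertically, the product of the sum with $\omega_j-2k$ tends to $-ic_j\phi_j\neq0$, by dominated convergence. This contradicts holomorphy.

\emph{Case} (A). We may assume $|\arg k|<1/2$ on $D$, $\eta<1$ and $f(x_h,z)=1$. The solution $f$ extends holomorphically to complex $x$ near $x_0$. Let $y_1(z)$ be a holomorphic solution of $e^{iy_1}=-8k^2$. With $q=-ik(x,z)$, define the subharmonic function
\[
v_h(z)=\frac h\eps\log\big\|U_f\big(\zeta+\eps y_1(z),z\big)\big\|-\frac1\eps\Re\int_{x_h}^\zeta q\,dx .
\]
We shall prove that $v_h$ is locally uniformly bounded above on $D$, and that
\begin{equation}\label{kink}
v_h(z)\longrightarrow v(z):=\Re(8k-iky_1)-2\pi|\Im k|\qquad\text{whenever }\Im k\neq0 .
\end{equation}
Fatou's lemma then shows that $v$ satisfies the mean value inequality on discs centred off the line $\Im k=0$, and hence on all discs by continuity. This is false at $z_0$, because the first term of $v$ is harmonic, while the second vanishes at $z_0$ and is negative off that line. So the two claims give a contradiction.

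\emph{Step 1: descent from the real axis.} Let $\mathcal T$ be the set of points $\zeta+\eps y$ in (\ref{A2}). It is a triangle of diameter $\mathcal O(h^\eta)$, with vertex $\zeta$ and base on $\R$. Write $\Im k(x_h,z)=\pm\vartheta$ with $\vartheta\geq0$. Assume $\vartheta\geq C_1h^\eta$, where $C_1$ is a large constant.

Fix $y_0$ with $Y=\Im y_0>0$, or $y_0=Y=0$. Join $x_h$ to $\zeta+\eps y_0$ by a real segment, followed by a segment of direction $\pm1-i\vartheta/C_1$. For small $h$ this path lies in $\mathcal T$. We apply Lemma \ref{wkb} on it, with $E=W_h$. On the real segment $|w|\leq1$ by (\ref{NR}). On the slanted one $r\geq\vartheta/4$, since
\[
\Re\big(-ik(x,z)(\pm1-i\vartheta/C_1)\big)=\vartheta+\mathcal O(h^\eta+\vartheta/C_1).
\]
The real segment has length $\mathcal O(\tau/\vartheta)$, and $W_h=\mathcal O(\eps^2/\tau^2)$ on it. Using (\ref{A2}) on the slanted segment too, and $h\ll\eps\ll\tau$, we find for the whole path
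\begin{equation}\label{err}
\frac1\eps\int\delta\,ds\leq\frac C\vartheta\Big(\frac1{1+Y}+o(1)\Big).
\end{equation}

\emph{Step 2: the upper bound.} Take $y_0=0$. Use (ii) on the real segment, (i) on the slanted one, and Gronwall's lemma from $\zeta$ to $\zeta+\eps y_1$, where $W_h$ is bounded by (\ref{A1}). This gives $v_h\leq C/\vartheta$ if $\vartheta\geq C_1h^\eta$. For the remaining $z$, Gronwall's lemma along the vertical segment $[x_h,\zeta]$ gives $v_h\leq C\tau/\eps\leq C/h$. Since $\vartheta\asymp|\Im z-\Im V(x_h)|$, we have in all cases
\[
v_h(z)\leq C|\Im z-\Im V(x_h)|^{-1/\eta},\qquad\text{hence}\qquad\int_D(v_h^+)^{\eta/2}\leq C .
\]
We conclude by a classical argument of Hardy--Littlewood type. Let $\ell(z)$ be the distance to $\partial D$, and let $z$ maximize $\ell^{4/\eta}v_h^+$. On the disc of centre $z$ and radius $\ell(z)/2$ we have $v_h^+\leq2^{4/\eta}v_h^+(z)$. The mean value inequality gives $v_h^+(z)\leq C\ell(z)^{-2}v_h^+(z)^{1-\eta/2}$. So $\ell^{4/\eta}v_h^+\leq C$ on $D$.

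\emph{Step 3: the limit.} Fix $z$ with $\pm\Im k>0$. Lift the path of Lemma \ref{path} to the $y$-plane by
\[
e^{iy}=k^2(1-t^2),
\]
in such a way that it ends at $y_1$. Cut it at a point $t_0$ close to $1$. The corresponding point $y_0$ has a large imaginary part $Y$.

On the slanted segment of Step 1 we now have $\delta\leq C(Y^{-2}+h)$. For large $Y$ and small $h$, (iii) applies there and gives $|w|\leq1/2$ at $\zeta+\eps y_0$. By (ii) and (\ref{err}),
\begin{equation}\label{first}
\frac h\eps\log\|U_f(\zeta+\eps y_0)\|-\frac1\eps\Re\int_{x_h}^\zeta q\,dx=\Re(-iky_0)+\mathcal O(1/Y)+o(1).
\end{equation}
On the fixed compact path from $y_0$ to $y_1$, equation (\ref{ode}) becomes, by (\ref{A1}),
\[
(h/\eps)^2\partial_y^2f=\big(-k^2t^2+o(1)\big)f .
\]
Apply Lemma \ref{wkb} with the parameter $h/\eps$ and the root $-ikt$. Since $t_0$ is close to $1$, the new $w$ satisfies $|w|\leq2$ at $y_0$. We have $\delta\to0$ and
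\[
-ikt\,dy=k\,dS=d\big(-iky+2k(\log(1+t)-t)\big).
\]
By Lemma \ref{path}, $r$ has a positive lower bound. So (iii) and (ii) show that the increment of $\frac h\eps\log\|U_f\|$ along this path tends to
\[
\Re\Big(-ik(y_1-y_0)+2k\big[\log(1+t)-t\big]_{t_0}^{-3}\Big).
\]
Add this to (\ref{first}) and let $t_0\to1$. Then $Y\to\infty$ and the bracket tends to $4\pm i\pi$. This proves (\ref{kink}).
\end{pf}

We now deduce the lower bound for transfer matrices. The way in which two Weyl functions are glued into a normal family is borrowed from the theory of reflectionless potentials \cite{Kot}. It relies on the reality of $W_h$.

\begin{proposition}\label{transfer}
Let $J=[\alpha,\beta]\subset I\setminus F$, with $\Im V'\neq0$ on $J$. Let $\Omega_J$ be the set of $z$ such that $\Re z>\max_J\Re V$ and $\Im z$ is interior to $\Im V(J)$. Then $h\log\|M_J\|\to\Phi_J$ in $L^1_{\rm loc}(\Omega_J)$.
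\end{proposition}

\begin{pf}
Complex conjugation does not change $W_h$, so we may assume $\Im V'>0$. The functions $h\log\|M_J\|$ are subharmonic and nonnegative, and they satisfy (\ref{upper}). If the statement fails, some subsequential limit is less than $\Phi_J$ at a point $z_0\in\Omega_J$. By upper semicontinuity and Hartogs' lemma, there are $\sigma>0$ and a disc $D$ centred at $z_0$ such that, along a subsequence,
\[
h\log\|M_J(z)\|\leq\Phi_J(z)-\sigma,\qquad z\in D .
\]
Let $x_0\in J$ be the point where $\Im V=\Im z_0$. Choose a closed interval $J'$ centred at $x_0$ with $\Phi_{J'}\leq\sigma/4$ on $D$. Then shrink $D$ so that $\Im(V-z)$ stays away from $0$ on $J\setminus J'$.

Let $f_\alpha$ and $f_\beta$ be the solutions with $U_f=(1,-i)$ at $\alpha$ and at $\beta$ respectively. We have $\Re k>0$, and $\sqrt{V-z}$ equals $-ik$ at $\alpha$ and $ik$ at $\beta$. Therefore $|w_{f_\alpha}(\alpha)|<1<|w_{f_\beta}(\beta)|$. By (\ref{dich}) outside $J'$ and (\ref{upper}) inside,
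\[
h\log\big(\|U_{f_\alpha}(x)\|\,\|U_{f_\beta}(x)\|\big)\geq\Phi_J(z)-\sigma/2-o(1),\qquad x\in J',\ z\in D .
\]
On the other hand $|\det(U_{f_\alpha},U_{f_\beta})|\leq2\|M_J\|$. So the spherical distance between $\psi_\alpha=hf_\alpha'/f_\alpha$ and $\psi_\beta=hf_\beta'/f_\beta$ tends to $0$, uniformly on $J'\times D$.

Since $W_h$ is real,
\[
h\frac d{dx}\Im(\bar f\,hf')=\Im(V-z)\,|f|^2 .
\]
It follows that $\Im\psi_\alpha(x,z)<0$ if $\Im V(x)\leq\Im z$, and that $\Im\psi_\beta(x,z)<0$ if $\Im V(x)\geq\Im z$. In either case $\psi_\alpha$ stays away from $i$. The functions $(\psi_\alpha(x,\cdot)-i)^{-1}$, $x\in J'$, are thus holomorphic and uniformly bounded on $D$.

If $\Im z>\Im z_0$, then (\ref{dich}) applies from $\alpha$ to a point beyond $x_0$, and gives $\psi_\alpha(x,z)\to-ik(x_0,z)$ as $h\to0$ and $x\to x_0$. By Vitali's theorem, this convergence holds uniformly on a smaller disc centred at $z_0$. This contradicts Proposition \ref{oneway}.
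\end{pf}

\begin{pf}[Proof of Theorem \ref{semi}]
\emph{Step 1: the Wronskian.} We work in an arbitrary disc $|z|<R_0$. Extend the two angles $\gamma$ to a smooth function $\gamma:I\to(-\pi/2,\pi/2)$. Choose $K=[\alpha,\beta]$ so large that, outside $(\alpha,\beta)$, the function $\gamma$ is locally constant and $\Re(e^{-i\gamma}(V-z))\geq c(1+|V|)$. For small $h$, integration by parts gives
\begin{equation}\label{coer}
\|hu'\|^2+\|(1+|V|)^{1/2}u\|^2\leq C\Re\langle(\CP_h-z)u,e^{i\gamma}u\rangle+C\|\mathbf 1_Ku\|^2 .
\end{equation}
By the Lax--Milgram lemma, $\CP_h+C'\mathbf 1_K$ has a compact inverse for large $C'$. So the spectrum of $\CP_h$ is discrete as soon as one point is not an eigenvalue.

The same lemma on the two components of $I\setminus K$ gives unique solutions $f_-$ and $f_+$ which belong to the form domain near the left and the right end of $I$, with $f_-(\alpha)=f_+(\beta)=1$. They are holomorphic in $z$, and $U_{f_\pm}$ is $\mathcal O(1)$ in $L^2$ of the corresponding component. By (\ref{dich}), and by Gronwall's lemma on an interval of length $h$, this bound forces
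\begin{equation}\label{ends}
|w_{f_-}(\alpha)|<1<|w_{f_+}(\beta)|,\qquad1\leq\|U_{f_-}(\alpha)\|,\ \|U_{f_+}(\beta)\|\leq Ch^{-1/2}.
\end{equation}
The eigenvalues are the zeros of $\mathcal D_h(z)=\det(U_{f_-},U_{f_+})$.

On $K\times K$ the resolvent has the symmetric kernel $-f_-(x)f_+(x')/(h\mathcal D_h)$, $x\leq x'$. Estimate (\ref{coer}) gives $\|u\|\leq C\|(\CP_h-z)u\|+C\|\mathbf 1_Ku\|$. Since the resolvent equals its transpose, we may use this on both sides and get
\begin{equation}\label{res}
\|(\CP_h-z)^{-1}\|\leq C\big(1+\|\mathbf 1_K(\CP_h-z)^{-1}\mathbf 1_K\|\big).
\end{equation}
Hence the order of a zero of $\mathcal D_h$ is the order of the pole of the resolvent. Eigenspaces are one-dimensional, so this order is the algebraic multiplicity.

\emph{Step 2: its asymptotics.} We claim that
\begin{equation}\label{det}
u_h:=h\log|\mathcal D_h|\longrightarrow\Phi_K\quad\text{in }L^1_{\rm loc}(|z|<R_0).
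\end{equation}
We have $u_h\leq\Phi_K+o(1)$ by (\ref{upper}) and (\ref{ends}). Call $z_0$ regular if $z_0\notin V(K)$ and if $\Im z_0$ is neither in $\Im V(F)$ nor a critical value of $\Im V$. Almost every point is regular, by Sard's theorem. By compactness, it suffices to show that any sequence $h\to0$ has a subsequence along which $u_h\to\Phi_K$ almost everywhere near a given regular $z_0$.

There are finitely many points where $V-z_0\in(-\infty,0]$, and they are interior to $K$. Take small disjoint intervals $J_1,\dots,J_n$ centred at them, to which Proposition \ref{transfer} applies with $z_0\in\Omega_{J_j}$. For $z$ near $z_0$, the function $V-z$ avoids $(-\infty,0]$ outside the open middle thirds of the $J_j$. Along a subsequence, $h\log\|M_{J_j}(z)\|\to\Phi_{J_j}(z)$ for all $j$ and almost all such $z$. Fix one of these $z$ and follow $f_-$ from left to right.

By (\ref{ends}) and (\ref{dich}), $w_{f_-}\to0$ at the left end of $J_1$. Let $\tilde f$ be a solution with $|w_{\tilde f}|\geq1$ at the end of the first third of $J_1$. It decays over that third, so its norm is multiplied across $J_1$ by at most $e^{(\Phi_{J_1}-c)/h}$, with $c>0$. At the left end of $J_1$ we have $w_{\tilde f}\to\infty$, so $U_{f_-}$ and $U_{\tilde f}$ are uniformly transverse there. The norm of $U_{f_-}$ must therefore be multiplied across $J_1$ by a factor comparable to $\|M_{J_1}\|=e^{(\Phi_{J_1}+o(1))/h}$.

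Moreover $|w_{f_-}|<1$ at the right end of $J_1$. Otherwise $f_-$ would decay over the last third, and (\ref{upper}) would contradict the growth just found. We can thus repeat the argument for $J_2,\dots,J_n$, using (\ref{dich}) in between. We obtain $h\log\|U_{f_-}(\beta)\|\to\Phi_K(z)$ and $w_{f_-}(\beta)\to0$. By (\ref{ends}), $U_{f_-}(\beta)$ and $U_{f_+}(\beta)$ are uniformly transverse, and $u_h(z)\to\Phi_K(z)$. This proves (\ref{det}). In particular $\mathcal D_h\not\equiv0$ for small $h$.

\emph{Step 3: counting.} We have $\Delta u_h=2\pi h\sum\delta_\lambda$. The identity
\[
\Re\sqrt{V-z}=1+\frac1{2\pi}\int_\R\log\frac{|\xi^2+V-z|}{\xi^2+1}\,d\xi
\]
shows that $\Delta\Phi_K$ is the image of $dx\,d\xi$ on $K\times\R$ under $\xi^2+V(x)$. Points $x\notin K$ do not contribute in $|z|<R_0$. The theorem follows by taking Laplacians in (\ref{det}), since the measures are positive.
\end{pf}

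\section{Spectral projections and semigroups}

The lower bound in (\ref{det}) also controls the resolvent. Once the eigenvalues are grouped in thin annuli, the perturbed operator has no exponential instability, in contrast with the growth $e^{cn}$ of the indices in \cite{DavKui,Hen}.

\begin{theorem}\label{proj}
Let $d=1$ and $\CA=\CA(m,\theta)+W$, where $W=T(x)$ or $W$ is as in Theorem \ref{main} with $a<b$. There are radii $R_j$, with $R_{j+1}\geq R_j+1$ and $R_{j+1}/R_j\to1$, such that
\[
\sup_{|\lambda|=R_j}\|(\CA-\lambda)^{-1}\|\leq\exp\big(o(R_j^\rho)\big).
\]
In particular the spectral projection $\Pi_j$ of the annulus $R_j<|\lambda|<R_{j+1}$ satisfies $\|\Pi_j\|\leq e^{o(n_j)}$, where $n_j$ is the number of eigenvalues in $|\lambda|<R_j$.
\end{theorem}

\begin{pf}
Take $R_0=4$ in the previous proof. By (\ref{upper}), (\ref{ends}) and (\ref{res}),
\[
h\log^+\|(\CP_h-z)^{-1}\|\leq\big(\Phi_K(z)-u_h(z)\big)^++o(1),\qquad|z|\leq2 .
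\]
For $0<s<1$, let $u_h^s(z)$ be the mean of $u_h$ on the disc of centre $z$ and radius $s$. By (\ref{det}) it converges uniformly to the corresponding mean of $\Phi_K$. Jensen's formula gives, for $|z|=t$,
\[
u_h^s(z)-u_h(z)\leq h\sum_{|\lambda|\leq3}\log^+\frac s{\big|t-|\lambda|\big|}.
\]
The sum has $\mathcal O(1/h)$ terms, so the integral of the right-hand side over $1\leq t\leq2$ is $\mathcal O(s)$. Letting $h\to0$ and then $s\to0$, we get
\[
\int_1^2\sup_{|z|=t}h\log^+\|(\CP_h-z)^{-1}\|\,dt\longrightarrow0 .
\]
Return to $\CA$ by (\ref{scale}), with $L^m=2^n$. By Chebyshev's inequality, the required bound holds for all radii in $[2^n,2^{n+1}]$ outside a set of measure $o(2^n)$, and we choose the $R_j$ among them. The bound for $\Pi_j$ follows by contour integration, since $n_j\asymp R_j^\rho$ by Theorem \ref{main}.
\end{pf}

For the unperturbed harmonic oscillator, the expansion of the semigroup along its rank one projections fails to converge normally before a positive critical time \cite{DavKui,Hen}. The grouped expansion of the perturbed operator has no such threshold.

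\begin{corollary}
In Theorem \ref{proj}, let $m\geq2$ and $\theta<\pi/2$, and let $\Pi_0$ be the spectral projection of the disc $|\lambda|<R_1$. Then the series $\sum_{j\geq0}e^{-t\CA}\Pi_j$ converges normally to $e^{-t\CA}$ for every $t>0$.
\end{corollary}

\begin{pf}
Fix $\theta<\theta'<\pi/2$. For large $j$, the remainder $e^{-t\CA}(1-\Pi_0-\dots-\Pi_{j-1})$ is the Cauchy integral of $e^{-t\lambda}(\lambda-\CA)^{-1}$ over the boundary of $\{|\lambda|\geq R_j,\ |\arg\lambda|\leq\theta'\}$. The resolvent is bounded on the two half-lines, which stay away from the numerical range. On the arc it is at most $e^{o(R_j)}$, because $\rho\leq1$. The remainder therefore has norm at most $\exp(-tR_j\cos\theta'+o(R_j))$, which is summable in $j$.
\end{pf}

\begin{thebibliography}{99}
\bibitem{AslDav} A. Aslanyan, E. B. Davies, Spectral instability for some Schrödinger operators, \emph{Numer. Math.} 85 (2000), 525--552.
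\bibitem{Ber} N. Bertoni, A probabilistic Weyl law for quantized tori with random potentials, arXiv:2611.36359.
\bibitem{BM} W. Bordeaux Montrieux, Loi de Weyl presque sûre pour un système différentiel en dimension 1, arXiv:0903.0846.
\bibitem{BMSjo} W. Bordeaux Montrieux, J. Sjöstrand, Almost sure Weyl asymptotics for non-self-adjoint elliptic operators on compact manifolds, \emph{Ann. Fac. Sci. Toulouse} 19 (2010), 567--587.
\bibitem{ChrZwo} T. J. Christiansen, M. Zworski, Probabilistic Weyl laws for quantized tori, \emph{Comm. Math. Phys.} 299 (2010), 305--334.
\bibitem{Dav} E. B. Davies, Wild spectral behaviour of anharmonic oscillators, \emph{Bull. London Math. Soc.} 32 (2000), 432--438.
\bibitem{DavKui} E. B. Davies, A. B. J. Kuijlaars, Spectral asymptotics of the non-self-adjoint harmonic oscillator, \emph{J. London Math. Soc.} 70 (2004), 420--426.
\bibitem{DDT} P. Dorey, C. Dunning, R. Tateo, Spectral equivalences, Bethe ansatz equations, and reality properties in $\mathcal{PT}$-symmetric quantum mechanics, \emph{J. Phys. A} 34 (2001), 5679--5704.
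\bibitem{Hag} M. Hager, Instabilité spectrale semiclassique d'opérateurs non-autoadjoints II, \emph{Ann. Henri Poincaré} 7 (2006), 1035--1064.
\bibitem{HagSjo} M. Hager, J. Sjöstrand, Eigenvalue asymptotics for randomly perturbed non-selfadjoint operators, \emph{Math. Ann.} 342 (2008), 177--243.
\bibitem{Hay} W. K. Hayman, The local growth of power series: a survey of the Wiman--Valiron method, \emph{Canad. Math. Bull.} 17 (1974), 317--358.
\bibitem{Hen} R. Henry, Spectral instability of some non-selfadjoint anharmonic oscillators, arXiv:1301.5192.
\bibitem{HitSjo} M. Hitrik, J. Sjöstrand, Diophantine tori and Weyl laws for non-selfadjoint operators in dimension two, arXiv:1102.0889.
\bibitem{Hor} L. Hörmander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.
\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, Springer, 1966.
\bibitem{Kot} S. Kotani, Ljapunov indices determine absolutely continuous spectra of stationary random one-dimensional Schrödinger operators, in \emph{Stochastic Analysis (Katata/Kyoto, 1982)}, North-Holland, 1984, 225--247.
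\bibitem{Olv} F. W. J. Olver, \emph{Asymptotics and Special Functions}, Academic Press, 1974.
\bibitem{Sjo2D} J. Sjöstrand, Eigenvalue distributions and Weyl laws for semi-classical non-self-adjoint operators in 2 dimensions, arXiv:0804.4052.
\bibitem{SjoMult} J. Sjöstrand, Eigenvalue distribution for non-self-adjoint operators with small multiplicative random perturbations, \emph{Ann. Fac. Sci. Toulouse} 18 (2009), 739--795.
\bibitem{SjoBook} J. Sjöstrand, \emph{Non-Self-Adjoint Differential Operators, Spectral Asymptotics and Random Perturbations}, Birkhäuser, 2019.
\end{thebibliography}

\end{document}
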